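\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}

\title{Similar fillings of hyperbolic $3$-manifolds by rearranging blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn filling, geodesic boundary, truncated tetrahedron, return path}

\begin{document}

\begin{abstract}
R.~Frigerio proved that for every $k$ some hyperbolic $3$-manifold with
geodesic boundary and $k$ cusps has large families of non-homeomorphic Dehn
fillings that are geometrically similar: they agree in volume, cusp shape,
cusp volume, shortest geodesic, shortest return path, homology, Heegaard genus
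and Turaev--Viro invariants. We give a short direct proof. All the manifolds
in a family are built from one set of pieces with congruent faces, and each
invariant can be read from the pieces. The same picture proves in a few lines
Frigerio's theorem that the cusps are geometrically isolated, and extends it
to all hyperbolic fillings.
\end{abstract}

\maketitle

\noindent
Let $X$ be a $3$-manifold with boundary tori $T_1,\ldots,T_k$. A \emph{slope}
on a torus is a primitive homology class, taken up to sign. Given slopes $s_i$
on $T_i$ for $i\leqslant h$, the \emph{Dehn filling} $X(s_1,\ldots,s_h)$ is
formed by attaching to each of these tori a solid torus with meridian $s_i$.
When $X$ is hyperbolic, the geometry of its fillings is usually studied
through the space of deformations of the metric of $X$.

For the classes $\calM_{g,k}$ of Frigerio, Martelli and Petronio~\cite{FMP}
this space can be avoided. Each cusp lies in a block with two hexagonal faces,
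which can be filled on its own. The filled blocks can then be turned and
exchanged without disturbing the metric. We use this to reprove the two
results named in the title of~\cite{Fri}.

\section{Preliminaries and statements}

Manifolds are connected and oriented. We call a compact manifold
\emph{hyperbolic} if, with its boundary tori removed, it has a complete
hyperbolic metric of finite volume with geodesic boundary. For
$g>k\geqslant 1$, the class $\calM_{g,k}$ consists of the compact manifolds
that are bounded by $k$ tori and a surface $\Sigma$ of genus $g$, and that
have an ideal triangulation with $g+k$ tetrahedra.

\subsection{Isolation of cusps}
Following Neumann and Reid~\cite{NR}, some cusps are \emph{geometrically
isolated} from the others if their shapes stay fixed under the small
deformations that fill the others. Calegari~\cite{Cal} describes several
mechanisms that cause this. The following result contains
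\cite[Theorem~1.5]{Fri} (we use the numbering of the arXiv version). It also
covers short slopes, for which~\cite{Fri} reports computer evidence.

\begin{teo}\label{iso:teo}
Let $M\in\calM_{g,k}$. In any hyperbolic Dehn filling of $M$, and in any small
deformation of the hyperbolic structure of $M$, each cusp that remains
complete has the regular hexagonal shape.
\end{teo}

\subsection{Invariants}
For a hyperbolic $N$ with geodesic boundary $\Sigma$ we consider:
\begin{enumerate}
\item the volume;
\item the shapes of the cusps, and the \emph{cusp volume}, which is the
largest total volume of disjoint embedded horocusps of equal volume, one for
each cusp;
\item the least length of a \emph{return path}, that is, of a geodesic arc
orthogonal to $\Sigma$ at both ends;
\item the complex lengths of the shortest closed geodesics;
\item the group $H_1(N;\Z)$;
\item the least genus of a Heegaard surface separating $\Sigma$ from the
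boundary tori;
\item the Turaev--Viro invariants.
\end{enumerate}

\begin{defn}[\cite{Fri}]
Two such manifolds with the same number of cusps are \emph{geometrically
similar} if they agree in (1)--(7), and their sufficiently complicated Dehn
fillings can be matched in pairs that again agree in (1)--(7).
\end{defn}

\subsection{Similar fillings}
The notion goes back to Hodgson, Meyerhoff and Weeks~\cite{HMW}, who found
similar pairs among the fillings of the Whitehead link complement. Our main
goal is \cite[Theorem~1.8]{Fri}.

\begin{teo}\label{main:teo}
For every $k\geqslant 1$ there are $g>k$, a manifold $X_k\in\calM_{g,k}$, and
finite sets $\calS_i$ of slopes on its boundary tori $T_i$, such that the
following holds. If $h\leqslant k$ and $s_i\notin\calS_i$ for
$i=1,\ldots,h$, then $X_k(s_1,\ldots,s_h)$ is hyperbolic, and it is
geometrically similar to at least $3^h\binom{k}{h}$ pairwise non-homeomorphic
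hyperbolic Dehn fillings of $X_k$, itself included.
\end{teo}

The proof in~\cite{Fri} rests on the smoothness of a variety defined by
equations in $12k+1$ dihedral angles, and computes how the symmetries of this
variety act on Dehn filling coefficients. It also uses the Kojima
decomposition, a bi-Lipschitz limit argument for return paths, and the
analysis of fillings in~\cite{FMP}. Here we solve three equations for a single
block, and then fix one edge length by the intermediate value theorem. One
inequality identifies the shortest return path, and three unequal angles show
that $X_k$ has no symmetry. The results of~\cite{Fri} on commensurability and
on the non-isolation of the boundary are not treated.

Several ideas are borrowed. The two model tetrahedra of
Subsection~\ref{tetra:sub}, and the use of the intermediate value theorem for
the unfilled manifold, come from~\cite{FMP}. Our filled block is a version,
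with disjoint circles in place of tangent ones, of the orbifold that Kojima
and Mizushima~\cite{KM} build from one-circle packings of affine tori. The
treatment of (5) and (6) adapts arguments of~\cite{FMP,Fri}, and that of (7)
is an observation of Matveev and Nowik~\cite{MN}, also used in~\cite{Fri}.
From~\cite{Fri} we take the plan of producing congruent tetrahedra in
different fillings of an asymmetric manifold, and our $X_k$ is modelled on
the examples given there.

\subsection{Standard facts}
The proof of Theorem~\ref{main:teo} quotes only the following.
\begin{itemize}
\item[(R)] A homeomorphism between hyperbolic manifolds is homotopic to an
isometry (Mostow--Prasad rigidity; see~\cite{FP} for geodesic boundary).
\item[(C)] Let tetrahedra be glued around an ideal vertex whose link is a
complex affine torus $T$, with logarithmic holonomy $u\colon H_1(T;\Z)\to\C$.
If $u(s)=2\pi i$ for a primitive class $s$, the metric completion of this end
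is a smooth hyperbolic solid torus with meridian $s$. It is obtained by adding
a closed geodesic, whose length is the least positive value of
$\operatorname{Re}u$ \cite[Chapter~4]{Thu}, \cite{NZ}.
\item[(T)] For every $r>0$ there is $\delta>0$ such that, in any complete
oriented hyperbolic $3$-manifold without boundary, the $r$-neighbourhood of a
primitive closed geodesic shorter than $\delta$ is a solid torus with that
geodesic as its core~\cite{BM}.
\item[(S)] A Turaev--Viro invariant is a sum over the colourings of the edges
of any ideal triangulation. Each term is a product of one weight for each
edge, depending on its colour, and one for each tetrahedron, depending on the
colours of its edges~\cite{TV}, \cite[Chapter~8]{Mat}.
\end{itemize}

\section{Blocks and hyperbolic structures}

\subsection{Assemblies}
Let $\Delta$ be a tetrahedron with its four vertices truncated. It has four
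hexagonal \emph{faces}, six \emph{edges} and four \emph{truncation triangles}.

Triangulate the torus $T=\R^2/\Z^2$ with one vertex and three edges, in the
classes $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$. The cone over $T$ consists of
two tetrahedra. Remove the apex and truncate the vertex of $T$. The result is
the \emph{block} $B$, whose end we compactify by a copy of $T$ when
convenient. The rest of $\partial B$ consists of a hexagonal \emph{truncation
disc} and two hexagonal \emph{faces}, which meet along three \emph{edges}. The
edges occur in the same cyclic order on the two faces.

Let $B(s)$ be the filling of $B$ along a slope $s$. We use the symbol $\infty$
for no filling, so $B(\infty)=B$. The map
$\rho\colon a_1\mapsto a_2\mapsto a_3\mapsto a_1$ preserves the triangulation
and the orientation of $T$. It therefore gives an oriented identification
\begin{equation}\label{rho:eq}
B(s)\cong B(\rho s)
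\end{equation}
that respects faces and edges. Having no real eigenvector, $\rho$ fixes no
slope. Exchanging $a_1$ and $a_2$ reverses the orientation of $B$, so every
oriented copy of $B$ can be identified with $B$ as an oriented block.

\begin{defn}
Let $n,k\geqslant 1$. An \emph{assembly of type} $(n;s_1,\ldots,s_k)$ is
obtained from $n$ copies of $\Delta$ and the blocks $B(s_1),\ldots,B(s_k)$,
called its \emph{pieces}, by pairing their faces. The pairings must reverse
orientation, take edges to edges, and identify all the edges to a single
arc $e$.
\end{defn}

Since the pairings reverse orientation, no edge is folded onto itself, and an
assembly is an oriented manifold. The truncation discs and triangles tile a
closed surface $\Sigma$, whose only vertices are the two ends of $e$. Each
truncation disc contains both, so $\Sigma$ is connected. Moreover
$\chi(\Sigma)=2-(3k+6n)+(k+4n)$, so $\Sigma$ has genus $g=k+n$. An assembly
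with no filled block is made of $2k+n=g+k$ tetrahedra, and thus belongs to
$\calM_{g,k}$.

\subsection{Geometric tetrahedra}\label{tetra:sub}
Let $1<c\leqslant 3/2$ and define $L>0$ by $\cosh L=c$. All edges will have
length $L$, and all faces will be copies of the right-angled hexagon $H_c$
with three alternate sides of length $L$. An \emph{altitude} of a truncated
tetrahedron is the distance between a truncation plane and the plane of the
opposite side.

Let $\Delta_c$ be the regular truncated tetrahedron with edge length $L$. The
Gram matrix of its truncation planes has $1$ on the diagonal and $-c$
elsewhere. The inverse matrix has $2c-1$ on the diagonal and $-c$ elsewhere,
divided by $(c+1)(3c-1)$. So the dihedral angle $\beta$ and the altitude $A$
satisfy
\begin{equation}\label{reg:eq}
\cos\beta=\frac{c}{2c-1},\qquad
\cosh^2A=\frac{(c+1)(3c-1)}{2c-1}>3 .
\end{equation}

Now let $\Hyp^3=\C\times(0,\infty)$. Two hemispheres of radii $r,r'$, each
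outside the other and with centres $z,z'$, are at a hyperbolic distance whose
hyperbolic cosine is
\begin{equation}\label{dist:eq}
\frac{|z-z'|^2-r^2-r'^2}{2rr'} .
\end{equation}
Centre a unit hemisphere at each point of the lattice generated by $d$ and
$de^{2\pi i/3}$, where $d^2=2c+2$. Neighbouring hemispheres are then at
distance $L$. The three hemispheres at the vertices of a lattice triangle are
orthogonal to a fourth one, of radius $R$ with $R^2=d^2/3-1=(2c-1)/3<1$. The
region above the triangle and above these four hemispheres is a truncated
tetrahedron with an ideal vertex at $\infty$. We say that it is
\emph{spanned} by the first three. The triangle has inradius $d/(2\sqrt3)$ and
height $d\sqrt3/2$. So the dihedral angle $\alpha$ at the three finite edges
and the altitude $A$ satisfy
\begin{equation}\label{cusp:eq}
\cos^2\alpha=\frac{d^2}{12R^2}=\frac{c+1}{2(2c-1)},\qquad
\cosh^2A=\frac{3(c+1)}{2}>3 .
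\end{equation}
The union of these tetrahedra, modulo the lattice, is a hyperbolic structure
$B_c=B_c(\infty)$ on the block, with a complete cusp. Since $R<1$, the
horoball $\C\times[1,\infty)$ lies in this union. It misses the faces and is
tangent to every unit hemisphere.

\subsection{Filled blocks}
We write $s\to\infty$ when the slope $s$ leaves every finite set.

\begin{lemma}\label{block:lem}
Let $I\subset(1,3/2]$ be a compact interval. For all but finitely many slopes
$s$ and all $c\in I$, there is a hyperbolic structure $B_c(s)$ on $B(s)$ with
the following properties. Its faces are copies of $H_c$, orthogonal to the
totally geodesic truncation disc. Its core is a geodesic, whose complement
consists of two truncated tetrahedra depending continuously on $c$. As
$s\to\infty$, these tetrahedra tend to those of $B_c$ and the length of the
core tends to $0$, uniformly in $c$.
\end{lemma}

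\begin{proof}
For $t,w\in\C$ put
\[
f_w(z)=e^{tw}z+\frac{e^{tw}-1}{t},
\]
which means $z+w$ when $t=0$. These maps extend to isometries of $\Hyp^3$, and
for fixed $t$ we have $f_vf_w=f_{v+w}$. Let $P$ be the unit hemisphere centred
at $0$, and let $D(t,w)$ be the quantity~\eqref{dist:eq} for $P$ and $f_wP$.
It is a smooth function, and $D(0,w)=|w|^2/2-1$.

Write $s=pa_1+qa_2$ with $(p,q)=(\cos\varphi,\sin\varphi)/\varepsilon$. We seek
$w_1\in\R$ and $w_2\in\C$ such that
\begin{equation}\label{three:eq}
D(t,w_1)=D(t,w_2)=D(t,w_1+w_2)=c,\qquad\text{where }
t=\frac{2\pi i\,\varepsilon}{w_1\cos\varphi+w_2\sin\varphi}.
\end{equation}
Regard $\varepsilon,\varphi,c$ as real parameters. For $\varepsilon=0$ the
equations read $|w_1|=|w_2|=|w_1+w_2|=d$, and are solved by
$(w_1,w_2)=(d,de^{2\pi i/3})$. At this point the denominator of $t$ is
non-zero for every $\varphi$. The Jacobian determinant of the three squared
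lengths is $\pm 8w_1^2\operatorname{Im}w_2\neq0$. As $(\varphi,c)$ ranges over
the compact set $S^1\times I$, the implicit function theorem continues this
solution to all $|\varepsilon|<\varepsilon_0$, continuously in
$(\varepsilon,\varphi,c)$. This excludes only finitely many slopes.

Consider the truncated tetrahedra spanned by
\[
(P,\ f_{w_1}P,\ f_{w_1+w_2}P)\qquad\text{and}\qquad
(P,\ f_{w_1+w_2}P,\ f_{w_2}P).
\]
For small $\varepsilon$ they are small perturbations of two adjacent
tetrahedra of $B_c$, and by~\eqref{three:eq} all their finite edges have
length $L$. They share one vertical side, and $f_{w_1},f_{w_2}$ pair the other
four. The angles around the vertical edge are the six angles of two Euclidean
triangles, so they add up to $2\pi$. We obtain a hyperbolic structure on $B$
with the required faces and truncation disc.

Its logarithmic holonomy is $u(a_j)=tw_j$ for $j=1,2$, the branch being
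determined by continuity from $\varepsilon=0$. Hence
$u(s)=t(pw_1+qw_2)=2\pi i$, and by (C) the completion is $B(s)$. The core has
length at most $\max(|tw_1|,|tw_2|)$, which tends to $0$ with $\varepsilon$.
\end{proof}

\subsection{The angle around the edge}
Fix $n,k\geqslant1$. By~\eqref{reg:eq} and~\eqref{cusp:eq}, both $\alpha$ and
$\beta$ tend to $0$ as $c\to1$, and both exceed $\pi/6$ at $c=3/2$. So we can
fix $I=[c_0,3/2]$ such that $6n\beta+6k\alpha$ is less than $2\pi$ at $c_0$
and greater than $2\pi$ at $3/2$. From now on \emph{long} means outside a
finite set $\calS$ of slopes. This set depends only on $n$ and $k$, and will
be enlarged finitely many times. We count $\infty$ as long.

\begin{prop}\label{hyp:prop}
If $s_1,\ldots,s_k$ are long, there is $c\in I$ such that every assembly of
type $(n;s_1,\ldots,s_k)$ is hyperbolic, with pieces isometric to $\Delta_c$
and $B_c(s_1),\ldots,B_c(s_k)$.
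\end{prop}

\begin{proof}
Let $\Theta(c)$ be the sum of the dihedral angles at all the edges of these
$n+k$ pieces. By Lemma~\ref{block:lem} it is continuous, and for long slopes
it is uniformly close to $6n\beta+6k\alpha$. So $\Theta(c)=2\pi$ for some
$c\in I$.

Every face is a copy of $H_c$, whose isometries permute its three edges in all
possible ways. Thus any face pairings can be realized by isometries. In any
assembly the total angle around $e$ is $\Theta(c)=2\pi$, so the metric is
smooth. It is complete and of finite volume because the pieces are. The
boundary is geodesic because the truncation discs and triangles are orthogonal
to the faces.
\end{proof}

\section{Isolation of cusps}

This section is independent of the next one. By \cite[Proposition~2.2]{FMP},
in a triangulation of $M\in\calM_{g,k}$ with $g+k$ tetrahedra, each boundary
torus meets exactly two tetrahedra, each in one vertex. These $2k$ tetrahedra
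are distinct, and exactly one edge has both ends on $\Sigma$. In other words,
$M$ is an assembly of type $(g-k;\infty,\ldots,\infty)$.

\begin{proof}[Proof of Theorem~\ref{iso:teo}]
Develop the structure with the given complete cusp at $\infty$. Then
$a_1,a_2,a_3$ act as translations by numbers $\tau_1,\tau_2,\tau_3$ with sum
$0$. A lift of the truncation disc of the corresponding block lies on a
boundary plane $P$. This plane is a hemisphere, of radius $r$ say, and is
disjoint from its translates $P+\tau_j$. For a hyperbolic filling this holds
because the compact boundary misses a horocusp and distinct boundary planes
are disjoint. For a small deformation it holds by continuity.

The three edges of the block lift to arcs joining $P$ to the planes
$P+\tau_j$. All three are lifts of $e$, so the three pairs $\{P,P+\tau_j\}$
are congruent under the holonomy group. By~\eqref{dist:eq}, the number
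$|\tau_j|^2/(2r^2)-1$ does not depend on $j$. So $\tau_1,\tau_2,\tau_3$ are
the sides of an equilateral triangle.
\end{proof}

\section{Similar fillings}

\subsection{Return paths and short geodesics}
Let $N$ be an assembly with long slopes, carrying the metric of
Proposition~\ref{hyp:prop}.

\begin{lemma}\label{return:lem}
The arc $e$, of length $L$, is the unique shortest return path of $N$.
\end{lemma}

\begin{proof}
Away from the cores, $N$ is a union of truncated tetrahedra. We have
$\cosh^2L\leqslant9/4$, so by~\eqref{reg:eq}, \eqref{cusp:eq} and
Lemma~\ref{block:lem} all their altitudes exceed $L$ when the slopes are long.

A return path starts orthogonally from a truncation triangle of some
tetrahedron. The three adjacent sides are also orthogonal to this triangle, so
the path cannot cross them. If its length is at most $L$, it cannot reach the
opposite side either. It therefore stays in the tetrahedron and ends on
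another truncation triangle. The two truncation planes are at distance $L$, so
the path is their common perpendicular, which is $e$.
\end{proof}

\begin{lemma}\label{short:lem}
There is $\delta>0$, depending only on $n$ and $k$, such that the primitive
closed geodesics of $N$ shorter than $\delta$ are exactly the cores of the
filled blocks.
\end{lemma}

\begin{proof}
Let $r$ be at least twice the diameter of $H_c$ for all $c\in I$. Take
$\delta$ as in (T), and smaller than $L$ for all $c\in I$. For long slopes the
cores are shorter than $\delta$. Let $\ell$ be any primitive closed geodesic
shorter than $\delta$.

Suppose that $\ell$ meets a face. In the double of $N$, the double of $e$ is a
simple closed geodesic of length $2L$ lying in the $r$-neighbourhood of
$\ell$. By (T) it is homotopic to a power of $\ell$, so it coincides with
$\ell$. This contradicts $2L>\delta$.

Hence $\ell$ lies in one piece. A closed geodesic is neither null-homotopic
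nor homotopic into a cusp, so this piece is a filled block. Then $\ell$ is
homotopic to a power of the core, and so it is the core.
\end{proof}

\subsection{Comparing the invariants}

\begin{teo}\label{similar:teo}
If $s_1,\ldots,s_k$ are long and not all equal to $\infty$, then all
assemblies of type $(n;s_1,\ldots,s_k)$ are geometrically similar.
\end{teo}

\begin{proof}
Let $N$ be such an assembly, with $h\geqslant1$ filled blocks. We show that
each of (1)--(7) depends only on the type. Recall that $c$ was chosen once for
the type.

(1) The volume is the sum of the volumes of the pieces.

(2) Each cusp lies in a copy of $B_c$, and so is regular hexagonal. The
horoballs $\C\times(1,\infty)$ give disjoint horocusps of volume
$\sqrt3\,d^2/4$ each. None can be enlarged, as each is tangent to $\Sigma$.

(3) This length is $L$, by Lemma~\ref{return:lem}.

(4) By Lemma~\ref{short:lem} the shortest geodesics are the shortest cores.
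Their complex lengths are determined by the oriented pieces $B_c(s_i)$.

(5) Let $W$ be the complement of a regular neighbourhood of $e$. It consists
of the pieces, joined along discs according to a connected graph with $k+n$
vertices and $k+2n$ edges. So $H_1(W;\Z)$ is free of rank $(2k-h)+(n+1)$. We
recover $N$ by attaching a $2$-handle along a loop $\mu$ encircling $e$.

Orient $e$. The intersection number of $\mu$ with a face is a sum of three
signs, which compare the orientations of its three edges with that of its
boundary. At a vertex of a copy of $\Delta$, two of the three edges both point
inwards or both point outwards. The face containing them has intersection
number $\pm1$ with $\mu$. Thus $\mu$ is primitive in $H_1(W;\Z)$, and
$H_1(N;\Z)\cong\Z^{2k-h+n}$.

(6) The manifold $W$ is made from balls, solid tori and collars of the
boundary tori by adding $1$-handles. So the frontier of a regular
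neighbourhood of $\Sigma\cup e$ is a Heegaard surface of genus $g+1$. A
Heegaard surface of smaller genus would be parallel to $\Sigma$, and then
$\Sigma$ would be compressible. A geodesic boundary is incompressible, so the
genus is $g+1$.

(7) For each filled block, extend the triangulation of $T$ to a one-vertex
triangulation of the solid torus with meridian $s_i$. Such an extension is
obtained from the one-tetrahedron solid torus by layering tetrahedra~\cite{JR},
since any two one-vertex triangulations of a torus are related by diagonal
flips. Truncating the vertex gives $B(s_i)$, with its faces and edges. Use
these triangulations in every assembly of the type, and leave the other pieces
as they are. The resulting ideal triangulations have the same tetrahedra and
the same edges, namely $e$ and the edges interior to the blocks. The same
edges lie on the same tetrahedra. By (S) the state sums agree term by term.

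Finally, let $N,N'$ be two assemblies of the type. Filling corresponding
unfilled blocks along the same long slopes gives two assemblies that again
have a common type. They too agree in (1)--(7).
\end{proof}

\subsection{Non-homeomorphic fillings}
Number the vertices of $\Delta$ as $0,1,2,3$, and glue the face $012$ to the
face $123$ by $i\mapsto i+1$. This pairing reverses orientation. Call the
result $V$. Its edges are the classes
\[
\{03\},\qquad\{02,13\},\qquad\{01,12,23\},
\]
which we label $1,2,3$, so that the edge labelled $j$ has dihedral angle
$j\beta$. Each of them lies once on each of the two free faces. With the
boundary orientation these faces are $013$ and $032$, and their labels read
$(3,2,1)$ and $(1,3,2)$. So $V$, like $B$, has two faces that carry three
labelled edges in the same cyclic order.

Choose $n\in\{1,2\}$ with $n+k$ even. Arrange in a circle $n$ copies of $V$
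followed by $k$ copies of $B$. Orient them so that the cyclic order $(1,2,3)$
is alternately positive and negative. Glue one face of each to a face of the
next, matching equal labels, except that the last gluing sends the label $j$
to $j+1$ modulo $3$. All these gluings reverse orientation. Following an edge,
we go three times round the circle and pass through every edge of every piece.
We have thus built an assembly $X_k\in\calM_{k+n,k}$.

Around $e$, the complement of the blocks of $X_k$ forms three sectors,
separated by blocks, with angles
\begin{equation}\label{sectors:eq}
n\beta,\qquad 2n\beta,\qquad 3n\beta .
\end{equation}

\begin{prop}\label{asym:prop}
The only isometry of $X_k$ is the identity.
\end{prop}

\begin{proof}
The blocks and their faces are determined by the metric. Indeed, at a cusp
point of the universal cover, take the largest horoball contained in the
cover. The boundary planes tangent to it are the unit hemispheres of
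Subsection~\ref{tetra:sub}. The lifted block is the union of the tetrahedra
spanned by those triples of them that are at mutual distance $L$.

So an isometry $\psi$ permutes the blocks and their faces. It preserves $e$ by
Lemma~\ref{return:lem}, and hence fixes the midpoint of $e$. On the circle of
normal directions at this point it preserves each of the three
arcs~\eqref{sectors:eq}, since their lengths differ. An isometry of a circle
that preserves three disjoint arcs is the identity. Therefore $\psi$ preserves
each germ of a face along $e$.

It follows that $\psi$ maps a face of a block to itself, preserving each of
its three edges. Such an isometry of $H_c$ is the identity. So $\psi$ fixes
$e$ pointwise, as well as the directions normal to it, and $\psi$ is the
identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:teo}]
Identify each block of $X_k$ with $B$, preserving orientation, and let every
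$\calS_i$ be $\calS$. For $h=0$ the claim is just the hyperbolicity of $X_k$,
given by Proposition~\ref{hyp:prop}. Let $h\geqslant1$, and let
$s_1,\ldots,s_h\notin\calS$.

Choose indices $i_1<\cdots<i_h$ in $\{1,\ldots,k\}$ and exponents
$m_1,\ldots,m_h\in\{0,1,2\}$, and fill $T_{i_j}$ along $\rho^{m_j}s_j$. Since
$\rho$ fixes no slope, this gives $3^h\binom kh$ distinct sets of filling
slopes, one of which is the given one. By~\eqref{rho:eq}, all the filled
manifolds are assemblies of type $(n;s_1,\ldots,s_h,\infty,\ldots,\infty)$.
They are hyperbolic by Proposition~\ref{hyp:prop}, and geometrically similar
by Theorem~\ref{similar:teo}.

Suppose that two of them are homeomorphic. By (R) they are isometric, and by
Lemma~\ref{short:lem} an isometry takes cores to cores. Removing the cores, we
get a homeomorphism of $X_k$ that takes the first set of filling slopes to the
second. By (R) and Proposition~\ref{asym:prop} it is homotopic to the
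identity, so it preserves each cusp and each slope. The two sets of slopes are
therefore equal.
\end{proof}

\end{document}
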